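\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\R^d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\pairing}[1]{\langle #1\rangle}
\newcommand{\MOT}{(\mathrm{MOT})}
\newcommand{\BM}{(\mathrm{M^2OT}_n)}
\DeclareMathOperator{\spt}{spt}
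\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inte}{int}

\title[The sharp rate in the bi-martingale approximation]{The sharp penalty rate in the bi-martingale approximation of martingale optimal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bo{\l}botowski approximated martingale optimal transport in $\Rd$ by penalized bi-martingale problems. He proved $\Gamma$-convergence for two marginals whose Zolotarev errors are negligible against the penalty parameter $\eps_n$. We extend the scheme to any number of periods and to costs of quadratic growth, and we find the exact condition on $\eps_n$. For $d\ge2$, bounds $z_n$ and $\delta_n$ on the Zolotarev-2 and Wasserstein-2 errors guarantee convergence if and only if $z_n/\eps_n\to0$ along every subsequence on which $\delta_n/\eps_n\to\infty$. For marginals in convex order, no condition on $\eps_n\to0$ is needed on the line. Nor is one needed in any dimension for irreducible marginals with increasing tails, such as Gaussian or Black--Scholes marginals. This last result rests on a new stability theorem for martingale plans. An example shows that irreducibility alone is not enough.
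\end{abstract}

\maketitle

\section{Introduction}

\subsection{Martingale transport with perturbed marginals}

We begin with the problem to be approximated and with the scheme studied in this paper.

\medskip
\textit{The problem and its instability}\nopagebreak
\medskip

Let $\mu_0\preceq_c\dots\preceq_c\mu_N$ be probabilities on $\Rd$ in convex order, and let $c$ be a cost on the path space $\Omega=(\Rd)^{N+1}$. Martingale optimal transport \cite{BHP13} is the problem
\[
\min\Big\{\int_\Omega c\,d\gamma\,:\,\gamma\text{ is a martingale law with marginals }\mu_0,\dots,\mu_N\Big\}\qquad\MOT.
\]
In practice the marginals are known only approximately. On the line, the problem depends continuously on ordered marginals \cite{BP22,Wie23,BJMP22,JP}. For $d\ge2$ it does not \cite{BJ22}. Moreover, an approximation may destroy the convex order. A numerical method must therefore relax the constraints, as in \cite{GO19,CXZ}, and tune the relaxation to the accuracy of the data.

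\medskip
\textit{The bi-martingale scheme}\nopagebreak
\medskip

Let $\mathcal P_2^b(\Rd)$ be the set of probabilities with barycentre $b$ and finite second moment $m_2$. For two such measures put
\begin{align*}
Z_2(\mu,\nu)&=\sup\Big\{\int u\,d(\mu-\nu)\,:\,\mathrm{lip}(\nabla u)\le1\Big\},\\
\CC(\mu,\nu)&=\min\big\{m_2(\rho)\,:\,\rho\succeq_c\mu,\ \rho\succeq_c\nu\big\}.
\end{align*}
Building on the duality between these quantities \cite{BB24}, Bo{\l}botowski \cite{B25} replaced the martingale constraint by two martingale constraints on an auxiliary variable, whose second moment is penalized with weight $1/(2\eps_n)$. His approximation theorem \cite[Theorems 1.4 and 6.1]{B25} gives $\Gamma$-convergence when $N=1$, the cost is bounded below and subquadratic, and
\begin{equation}\label{eq:old}
Z_2(\mu_0,\mu_0^n)+Z_2(\mu_1,\mu_1^n)=o(\eps_n).
\end{equation}
Here $\mu_k^n$ are the approximate marginals. Several periods are not covered \cite[Remark 1.5(c)]{B25}, and the necessity of \eqref{eq:old} is not examined. We settle both points.

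\subsection{The scheme for several periods}

Throughout, $\mu_k,\mu_k^n\in\mathcal P_2^b(\Rd)$ and $W_2(\mu_k,\mu_k^n)\to0$ for $k=0,\dots,N$. No convex order is assumed unless stated. The numbers $\eps_n>0$ tend to zero, and $c$ is continuous with $|c(x)|\le D(1+|x|^2)$.

For $\bmu=(\mu_0,\dots,\mu_N)$, let $\Gamma Q(\bmu)$ consist of the pairs $(\gamma,q)$ in which $\gamma\in\mathcal P(\Omega)$ has marginals $\bmu$, $q=(\zeta_1\gamma,\dots,\zeta_N\gamma)$ with $\zeta_k\in L^1_\gamma(\Omega;\Rd)$, and
\begin{equation}\label{eq:constraints}
\E_\gamma[\zeta_k\,|\,x_0,\dots,x_{k-1}]=x_{k-1},\qquad \E_\gamma[\zeta_k\,|\,x_k]=x_k\qquad(k=1,\dots,N).
\end{equation}
These conditions are linear in $(\gamma,q)$. They force the law of $\zeta_k$ to dominate $\mu_{k-1}$ and $\mu_k$. Hence the \emph{excess}
\[
\mathcal E_\bmu(\gamma,q)=\sum_{k=1}^N\Big(\int|\zeta_k|^2\,d\gamma-\CC(\mu_{k-1},\mu_k)\Big)
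\]
is non-negative. We study the convex problems
\[
\min\Big\{F_n(\gamma,q):=\int c\,d\gamma+\frac1{2\eps_n}\,\mathcal E_{\bmu^n}(\gamma,q)\,:\,(\gamma,q)\in\Gamma Q(\bmu^n)\Big\}\qquad\BM,
\]
and set $F_n=+\infty$ outside $\Gamma Q(\bmu^n)$. For $N=1$ they are the problems of \cite{B25}.

The limit functional is $F(\gamma,q)=\int c\,d\gamma$ if $(\gamma,q)\in\Gamma Q(\bmu)$ has zero excess, and $F=+\infty$ otherwise. For ordered marginals the excess equals $\sum_k\int|\zeta_k-x_k|^2d\gamma$, so minimizing $F$ is exactly $\MOT$.

We say that \emph{the scheme converges} if $F_n$ $\Gamma$-converges to $F$, sequentially, for the weak convergence of $(\gamma,q)$. By Lemma \ref{lem:compact}, the minimal values then converge, and every sequence of minimizers has a subsequence converging to a minimizer of $F$.

\subsection{The sharp condition on the penalty parameter}

Suppose that only the error bounds
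\begin{equation}\label{eq:bounds}
Z_2(\mu_k,\mu_k^n)\le z_n,\qquad W_2(\mu_k,\mu_k^n)\le\delta_n\qquad\text{for all }k,n
\end{equation}
are known. Our main result identifies all admissible choices of $\eps_n$.

\begin{theorem}\label{thm:main}
Let $d\ge2$, $N\ge1$, $\eps_n\to0$ and $z_n,\delta_n\in(0,+\infty]$. The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $z_n/\eps_n\to0$ along every subsequence on which $\delta_n/\eps_n\to+\infty$;
\item the scheme converges for every cost and all marginals satisfying \eqref{eq:bounds};
\item $\min\BM\to\min\MOT$ for every smooth bounded cost and all marginals that satisfy \eqref{eq:bounds}, are supported in a common compact set, and have $\mu_0\preceq_c\dots\preceq_c\mu_N$.
\end{enumerate}
\end{theorem}

With $z_n=+\infty$, the theorem says that Wasserstein errors of size $O(\eps_n)$ are harmless and that no larger order is. In particular, the natural guess $W_2^2=o(\eps_n)$ is not sufficient, nor is $\eps_n=\omega(\delta_n)$ for any function $\omega(t)=o(t)$. With $\delta_n=+\infty$, it says that $o$ cannot be replaced by $O$ in \eqref{eq:old}.

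The implication (i)$\Rightarrow$(ii) comes from a criterion that also takes the direction of the errors into account. For a signed measure $g$ with finite second moment that annihilates affine functions, write $\norm g=\sup\{\int u\,dg:\mathrm{lip}(\nabla u)\le1\}$. Put
\[
f_k=\mu_{k-1}-\mu_k,\qquad h_k^n=(\mu^n_{k-1}-\mu^n_k)-f_k .
\]

\begin{theorem}\label{thm:compact}
In any dimension, the scheme converges provided that, for each $k$,
\begin{enumerate}[label=(R\arabic*)]
\item $W_2^2(\mu_k,\mu_k^n)=o(\eps_n)$;
\item the set $\{h_k^n/\eps_n:n\ge1\}$ is totally bounded for $\norm{\cdot}$.
\end{enumerate}
\end{theorem}

\begin{remark}
Condition \eqref{eq:old} implies (R1), since $W_2^2\le4Z_2$, and it implies $h_1^n/\eps_n\to0$. So Theorem \ref{thm:compact} contains the approximation theorem of \cite{B25}, with convergence to zero weakened to compactness. Compactness cannot be weakened further to boundedness: apply Theorem \ref{thm:main} with $z_n=\eps_n$ and $\delta_n=\eps_n^{2/3}$.
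\end{remark}

\subsection{Marginals for which no rate is needed}

The worst case described by Theorem \ref{thm:main} does not occur for many standard models. Let $\mu\preceq_c\nu$ and $I=\inte\conv\spt\nu$. We call the pair \emph{regular} if $I\ne\emptyset$ and:
\begin{enumerate}[label=(\Alph*)]
\item (irreducibility) $\int\varphi\,d\mu<\int\varphi\,d\nu$ for every $\nu$-integrable, lower semi-continuous convex function $\varphi:\Rd\to\R\cup\{+\infty\}$ that is not affine on $I$;
\item (increasing tails) there are a compact set $K\subset I$ and $\theta<1$ such that, outside $K$, the measure $\mu$ is absolutely continuous with respect to Lebesgue measure and $\mu\le\theta\nu$.
\end{enumerate}
By the equality case of Jensen's inequality, (A) holds if some martingale plan has kernels supported on all of $\spt\nu$. Thus non-degenerate Gaussians with equal means, whose covariances differ by a positive definite matrix, form a regular pair. So do the marginals at two positive dates of a non-degenerate driftless multi-asset Black--Scholes model. In both cases $d\mu/d\nu$ tends to zero outside compact subsets of $I$.

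\begin{theorem}\label{thm:free}
Let $\mu_0\preceq_c\dots\preceq_c\mu_N$. Assume that $d=1$, or that every pair $(\mu_{k-1},\mu_k)$ is regular. Then the scheme converges for every sequence $\eps_n\to0$.
\end{theorem}

\begin{remark}
For $d=1$ we deduce this from the stability theorem of Jourdain and Pammer \cite{JP}. For regular pairs we prove the corresponding stability of martingale plans in Proposition \ref{prop:stable}. It compares with recent work as follows.
\begin{itemize}
\item[(a)] Mattesini and Wiesel \cite{MW} obtain continuity of $\MOT$, with rates, when all the approximating pairs admit martingale plans with densities uniformly bounded above and below. This forces $\mu$ to have bounded support. We assume nothing of the approximating pairs beyond convex order, but we obtain no rate.
\item[(b)] Ercan \cite[Section 11]{Er} obtains stability for irreducible pairs in which $\spt\mu$ is compactly contained in $I$, a case where (B) is automatic. The new case here is that of a first marginal reaching $\partial I$ or infinity.
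\item[(c)] Assumption (B) cannot be dropped, see Example \ref{ex:irr}. We do not characterize all the marginals for which no rate is needed.
\end{itemize}
\end{remark}

\subsection{Method and organization of the paper}

Section \ref{sec:notation} collects the facts we use. Section \ref{sec:gamma} proves the positive half of Theorem \ref{thm:main} together with Theorem \ref{thm:compact}. As in \cite{GO19,B25}, we glue the limit plan to the perturbed marginals. Setting aside a small fraction of mass to repair the resulting error is also a known device \cite{BJMP22,MW}. The new point is to solve the quadratic problem exactly on that fraction, for marginals extrapolated along the perturbation. The first-order error then cancels.

Section \ref{sec:sharp} constructs the planar counterexample behind the necessity of (i). Section \ref{sec:free} proves Theorem \ref{thm:free}. Section \ref{sec:examples} gives two examples. The first finds the exact threshold for the data of \cite{BJ22}, which serve as the numerical test in \cite{B25}.

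\section{Notation and basic facts}\label{sec:notation}

A \emph{system} for $\bmu$ is a square-integrable random vector $(X,V)=(X_0,\dots,X_N,V_1,\dots,V_N)$ with
\[
X_k\sim\mu_k,\qquad\E[V_k|X_0,\dots,X_{k-1}]=X_{k-1},\qquad\E[V_k|X_k]=X_k .
\]
It induces an element of $\Gamma Q(\bmu)$: take $\gamma=\mathrm{law}(X)$ and $\zeta_k(X)=\E[V_k|X]$. By Jensen's inequality, its excess is at most $\sum_k(\E|V_k|^2-\CC(\mu_{k-1},\mu_k))$. Conversely, a pair of finite excess is induced by the system $(x,\zeta(x))$ under $\gamma$. For $N=1$ we speak of a \emph{triple} $(X,Y,V)$. For a triple with $Y\sim\nu$ we have $\E|V-Y|^2=\E|V|^2-m_2(\nu)$.

For $\mu,\nu\in\mathcal P_2^b(\Rd)$ we use the following results of \cite{BB24}, \cite[Theorems 1.1 and 5.1]{B25} and \cite{BB25}:
\begin{gather}
\CC(\mu,\nu)=\min_{\text{triples}}\E|V|^2=\norm{\mu-\nu}+\tfrac12\big(m_2(\mu)+m_2(\nu)\big),\label{eq:C}\\
\tfrac14W_2^2(\mu,\nu)\le Z_2(\mu,\nu)\le\tfrac12(\sigma_\mu+\sigma_\nu)W_2(\mu,\nu).\label{eq:rio}
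\end{gather}
Here $\sigma_\mu,\sigma_\nu$ are the standard deviations. In particular, $\CC$ is $W_2$-continuous. If $\mu\preceq_c\nu$, then $\CC(\mu,\nu)=m_2(\nu)$ and $\norm{\mu-\nu}=\frac12(m_2(\nu)-m_2(\mu))$. A minimizer in \eqref{eq:C} is called an \emph{optimal triple}. Gluing optimal triples into a Markov chain shows that pairs of zero excess always exist.

Let $\mathcal S$ be the set of $\varphi\in C^2(\Rd)$ with $0\preceq\nabla^2\varphi\preceq\mathrm{Id}$, and put $\DD(g)=\sup_{\varphi\in\mathcal S}\int\varphi\,dg\ge0$. The substitution $u=2\varphi-\frac12|\cdot|^2$ and mollification give
\begin{equation}\label{eq:D}
\norm g=2\DD(g)-\tfrac12\int|x|^2dg,\qquad\CC(\mu,\nu)=m_2(\nu)+2\DD(\mu-\nu).
\end{equation}
Finally, a convex function $\varphi$ with $L$-Lipschitz gradient satisfies the classical inequality
\begin{equation}\label{eq:coco}
B_\varphi(x,y):=\varphi(y)-\varphi(x)-\pairing{\nabla\varphi(x),y-x}\ge\tfrac1{2L}|\nabla\varphi(x)-\nabla\varphi(y)|^2 .
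\end{equation}

\section{The $\Gamma$-convergence result}\label{sec:gamma}

\subsection{Compactness and the lim\,inf inequality}

No condition on the speed of $\eps_n$ is needed here.

\begin{lemma}\label{lem:compact}
Each problem $\BM$ has a solution. If $\sup_nF_n(\gamma_n,q_n)<+\infty$, then along a subsequence $(\gamma_n,q_n)\rightharpoonup(\gamma,q)$ and $F(\gamma,q)=\lim\int c\,d\gamma_n\le\liminf F_n(\gamma_n,q_n)$.
\end{lemma}

\begin{proof}
Let $(X^n,V^n)$ be the system associated with $(\gamma_n,q_n)$. The marginals converge in $W_2$, so the variables $c(X^n)$ are uniformly integrable. Hence the excess is $O(\eps_n)$, and $\E|V_k^n|^2\to\CC(\mu_{k-1},\mu_k)$.

Along a subsequence, $(X^n,V^n)$ converges in law to some $(X,V)$. By the $L^2$ bound, we can pass to the limit in expectations of continuous functions of linear growth. Thus $(X,V)$ is a system for $\bmu$, and $(\gamma_n,q_n)$ converges weakly to the pair it induces. By Fatou's lemma this pair has zero excess. Also $\E c(X^n)\to\E c(X)$, which proves the second claim. The same argument, applied to a minimizing sequence with $n$ fixed, proves the first.
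\end{proof}

It remains to find recovery sequences. Let $(X,V)$ be the system associated with a pair of zero excess. By the argument just given, it suffices to construct systems for $\bmu^n$ such that
\begin{equation}\label{eq:recovery}
(X^n,V^n)\to(X,V)\ \text{in law},\qquad\E|V_k^n|^2-\CC(\mu^n_{k-1},\mu^n_k)=o(\eps_n).
\end{equation}

\subsection{Construction of the recovery sequence}

For $\eta\in(0,1)$ define
\[
\Delta_\eta(f,h)=\norm{\eta f+h}+(1-\eta)\norm f-\norm{f+h}\ \ge0 .
\]

\begin{proposition}\label{prop:key}
Let $(X,V)$ be a system for $\bmu$ with $\E|V_k|^2=\CC(\mu_{k-1},\mu_k)$ for all $k$. Let $\bmu'$ be another family in $\mathcal P_2^b(\Rd)$, and put $\delta=\max_kW_2(\mu_k,\mu_k')$ and $h_k=\mu'_{k-1}-\mu'_k-f_k$. For each $\eta\in(0,1)$ there are a system $(X^\eta,V^\eta)$ for $\bmu'$ and a vector $X'$ with $\E|X'_k-X_k|^2\le\delta^2$ such that
\[
\Prob\big((X^\eta,V^\eta)=(X',V)\big)\ge1-N\eta,\qquad
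\E|V_k^\eta|^2-\CC(\mu'_{k-1},\mu'_k)\le\Delta_\eta(f_k,h_k)+\frac{2\delta^2}\eta .
\]
\end{proposition}

\begin{proof}
Draw $X_k'\sim\mu_k'$ from a $W_2$-optimal plan given $X_k$, using independent randomness for each $k$. With $\mathcal H_k=\sigma(X_j,X_j':j\le k)$ we have
\[
\E[V_k|\mathcal H_{k-1}]=X_{k-1},\qquad\E[V_k|X_k,X_k']=X_k .
\]
Define $\hat X_k$ by
\begin{equation}\label{eq:extra}
X_k'=(1-\eta)X_k+\eta\hat X_k ,
\end{equation}
and let $\hat\mu_k\in\mathcal P_2^b(\Rd)$ be its law.

Let $\tau\in\{1,\dots,N+1\}$ be an independent time with $\Prob(\tau=k\,|\,\tau\ge k)=\eta$ for $k\le N$. Put $X_0^\eta=X_0'$. For $k\ge1$ proceed as follows, with fresh randomness in each draw.
\begin{itemize}
\item If $k<\tau$, put $(X_k^\eta,V_k^\eta)=(X_k',V_k)$.
\item If $k=\tau$, complete $\hat X_{k-1}$ to an optimal triple $(\hat X_{k-1},\hat Y,V^\eta_k)$ for $(\hat\mu_{k-1},\hat\mu_k)$. Then draw $X_k^\eta$ from the conditional law of $X_k'$ given $\hat X_k=\hat Y$.
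\item If $k>\tau$, complete $X^\eta_{k-1}$ to an optimal triple $(X^\eta_{k-1},X^\eta_k,V^\eta_k)$ for $(\mu'_{k-1},\mu'_k)$.
\end{itemize}
Given any value of $\tau$, the law of $X_k^\eta$ is $\mu_k'$. Conditionally on $\{\tau<k\}$, both martingale conditions for step $k$ hold by construction.

Now condition on $\{\tau\ge k\}$. The past $(X_j^\eta)_{j<k}=(X_j')_{j<k}$ is $\mathcal H_{k-1}$-measurable. The mean of $V_k^\eta$ given $\mathcal H_{k-1}$ is $(1-\eta)X_{k-1}+\eta\hat X_{k-1}=X'_{k-1}$, which is the first condition. For the second, let $\Psi$ be bounded and measurable. Then
\[
\E\big[\pairing{\Psi(X_k^\eta),V_k^\eta}\,\big|\,\tau\ge k\big]
=(1-\eta)\E\pairing{\Psi(X_k'),X_k}+\eta\E\pairing{\Psi(X_k'),\hat X_k}=\E\pairing{\Psi(X_k'),X_k'}.
\]
So $(X^\eta,V^\eta)$ is a system for $\bmu'$. It equals $(X',V)$ when $\tau=N+1$, an event of probability $(1-\eta)^N$. Moreover,
\[
\E|V_k^\eta|^2-\CC(\mu'_{k-1},\mu'_k)=\Prob(\tau\ge k)\big[(1-\eta)\CC(\mu_{k-1},\mu_k)+\eta\,\CC(\hat\mu_{k-1},\hat\mu_k)-\CC(\mu'_{k-1},\mu'_k)\big].
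\]

To bound the bracket, put $\mu_k^\sharp=(1-\eta)\mu_k+\eta\hat\mu_k$. By \eqref{eq:extra} we have $\mu_k'\preceq_c\mu_k^\sharp$, and
\[
2\norm{\mu_k^\sharp-\mu_k'}=m_2(\mu_k^\sharp)-m_2(\mu_k')=\eta(1-\eta)\E|\hat X_k-X_k|^2\le\delta^2/\eta .
\]
Hence $\eta(\hat\mu_{k-1}-\hat\mu_k)=\eta f_k+h_k+r$ with $\norm r\le\delta^2/\eta$. By \eqref{eq:C}, the bracket is at most $\Delta_\eta(f_k,h_k)+\norm r+\delta^2/\eta$.
\end{proof}

Consequently, the scheme converges whenever
\begin{equation}\label{eq:star}
\max_k\Delta_\eta(f_k,h_k^n)+\max_kW_2^2(\mu_k,\mu_k^n)=o(\eps_n)\qquad\text{for each }\eta\in(0,1).
\end{equation}
Indeed, Proposition \ref{prop:key} gives \eqref{eq:recovery} if we take $\eta=\eta_n\to0$ slowly enough.

\subsection{Proof of the sufficient conditions}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
For fixed $f$ and $g$,
\[
\frac{\Delta_\eta(f,\eps g)}\eps=\frac{\norm{f+(\eps/\eta)g}-\norm f}{\eps/\eta}-\frac{\norm{f+\eps g}-\norm f}\eps .
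\]
As $\eps\to0$, both quotients tend to the right derivative at zero of the convex function $s\mapsto\norm{f+sg}$. So the left side tends to zero. It is $2$-Lipschitz in $g$, so the convergence is uniform on totally bounded sets. Thus (R1) and (R2) imply \eqref{eq:star}.
\end{proof}

\begin{lemma}\label{lem:W}
If $\mu,\mu^n\in\mathcal P_2^b(\Rd)$ and $W_2(\mu,\mu^n)=O(\eps_n)$, then $\{(\mu^n-\mu)/\eps_n\}$ is totally bounded for $\norm\cdot$.
\end{lemma}

\begin{proof}
Let $(X,X^n)$ be an optimal coupling, and let $\mathcal K=\{\nabla u:\mathrm{lip}(\nabla u)\le1,\ \nabla u(0)=0\}$. This set is compact in $L^2_\mu$, by the Arzel\`a--Ascoli theorem and the bound $|\nabla u(x)|\le|x|$. The functionals $L_n(\nabla u)=\E\pairing{\nabla u(X),X^n-X}/\eps_n$ are uniformly bounded and uniformly Lipschitz on $\mathcal K$. So every subsequence has a further subsequence that converges uniformly on $\mathcal K$. By Taylor's formula, $\eps_n^{-1}\int u\,d(\mu^n-\mu)$ differs from $L_n(\nabla u)$ by at most $W_2^2(\mu,\mu^n)/(2\eps_n)$, which tends to zero. Hence every subsequence of $(\mu^n-\mu)/\eps_n$ has a Cauchy subsequence.
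\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, (i)$\Rightarrow$(ii)$\Rightarrow$(iii)]
Under (i), every subsequence has a further subsequence along which $\delta_n=O(\eps_n)$ or $z_n=o(\eps_n)$. Conditions (R1) and (R2) hold along it, by Lemma \ref{lem:W} in the first case and by \eqref{eq:rio} in the second. So \eqref{eq:star} holds along it, and therefore along the whole sequence. This proves (ii), and (iii) follows by Lemma \ref{lem:compact}.
\end{proof}

\section{Necessity of the rate condition}\label{sec:sharp}

We first work with $d=2$ and $N=1$. In this section $x_1,x_2$ are the coordinates of a point $x\in\R^2$, subscripts on $\varphi$ denote partial derivatives, and $C$ is an absolute constant.

The marginals are built from two mirror families of slightly tilted segments and two atoms that share targets on the horizontal axis. The tilt acts as a lever. It turns a horizontal displacement of size $t$ into a vertical force of size $\sqrt t$ between the two atoms. This force is cheap to absorb only if the atoms do share their targets, and the cost will discourage that.

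\subsection{The data}

For $i\ge1$ let $w_i=2^{-i-2}$, $l_i=3-2^{-i}$ and $J_i=[l_i,l_i+w_i]$. The gap between $J_i$ and $J_{i+1}$ has length $w_i$. Take numbers $0<\beta_i\le w_i/6$, to be fixed later. Let $\beta:[0,3]\to[0,\infty)$ be the continuous function that equals $\beta_i$ on $J_i$, vanishes at $0$ and $3$, and is affine on the remaining intervals. Then $|\beta'|\le1/6$.

Put $s_\pm(p,h)=(p+h\beta(p),\pm h)$, $a_\pm=(0,\pm3)$ and $e=(1,0)$, and define
\begin{align*}
8\mu&=\delta_{a_+}+\delta_{a_-}+\sum_\pm\int_0^3\delta_{s_\pm(p,2)}\,dp,\\
8\nu&=\tfrac12\big(\delta_{2a_+}+\delta_{2a_-}+\delta_0\big)+\tfrac14\big(\delta_e+\delta_{-e}\big)+\tfrac12\sum_\pm\int_0^3\big(\delta_{s_\pm(p,1)}+\delta_{s_\pm(p,3)}\big)dp .
\end{align*}
Let $\gamma^+$ be the martingale plan that splits each $s_\pm(p,2)$ equally between $s_\pm(p,1)$ and $s_\pm(p,3)$, sends $a_+$ to $\frac12\delta_{2a_+}+\frac12\delta_0$, and sends $a_-$ to $\frac12\delta_{2a_-}+\frac14(\delta_e+\delta_{-e})$. Its mirror image $\gamma^-$ is also a martingale plan from $\mu$ to $\nu$.

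Choose a smooth function $\sigma:\R^2\to[-1,1]$ with $\sigma(x)=\operatorname{sgn}x_2$ for $|x_2|\ge1$, $\sigma(0)=1$ and $\sigma(\pm e)=-1$. Put
\[
c(x,y)=\tfrac12\big(1-\sigma(x)\sigma(y)\big).
\]
Then $c\ge0$ and $\int c\,d\gamma^+=0$, so $\min\MOT=0$.

Fix $i$ and $0<t\le w_i$, and write $w=w_i$, $J=J_i$. Let $v=-1$ on the left half of $J$ and $v=1$ on the right half. Define $\mu^{i,t}$ from $\mu$ by moving $s_\pm(p,2)$ to $s_\pm(p,2)+tv(p)e$ for $p\in J$. The barycentre is unchanged. Since $\int_Jv=0$, Taylor's formula gives
\begin{equation}\label{eq:size}
W_2(\mu,\mu^{i,t})\le t,\qquad Z_2(\mu,\mu^{i,t})\le\tfrac1{16}tw^2+\tfrac18t^2w\le tw^2 .
\end{equation}

\subsection{The least possible penalty}

\begin{lemma}\label{lem:upper}
There is an absolute constant $C_0\ge1$ such that $\DD(\mu^{i,t}-\nu)\le C_0\,t^2w^2/\beta_i^2$.
\end{lemma}

\begin{proof}
Let $\varphi\in\mathcal S$ and $g=\int\varphi\,d(\nu-\mu)=\int B_\varphi\,d\gamma^\pm$. We have $B_\varphi(a_\pm,0)\le16g$, so \eqref{eq:coco} gives $|\nabla\varphi(a_+)-\nabla\varphi(a_-)|\le C\sqrt g$. By convexity,
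\begin{equation}\label{eq:gate}
\varphi_2(0,h)-\varphi_2(0,-h)\le C\sqrt g,\qquad\varphi_2(3,h)-\varphi_2(3,-h)\ge0\qquad(0\le h\le3).
\end{equation}
The segments contribute to $g$ the amount $\frac1{16}\sum_\pm\int_0^3\int_1^3(1-|h-2|)\,\partial_h^2(\varphi\circ s_\pm)\,dh\,dp$. Put
\[
r_\pm=\partial_h(\varphi_1\circ s_\pm)=(\beta\varphi_{11}\pm\varphi_{12})\circ s_\pm .
\]
Since $(\nabla^2\varphi)^2\preceq\nabla^2\varphi$, we have $r_\pm^2\le\partial_h^2(\varphi\circ s_\pm)$. With $H=[\frac32,\frac52]$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:r}
\sum_\pm\int_0^3\!\int_H|r_\pm|\,dh\,dp\le C\sqrt g .
\end{equation}

Next, $\partial_p(\pm\varphi_2\circ s_\pm)=(1+h\beta')(r_\pm-\beta\,\varphi_{11}\circ s_\pm)$, and $\frac12\le1+h\beta'\le\frac32$. Integrate this identity over $[0,3]\times H$ and sum over both signs. By \eqref{eq:gate} and \eqref{eq:r}, and because $\beta\varphi_{11}\ge0$,
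\begin{equation}\label{eq:lever}
\beta_i\sum_\pm\int_H\!\int_J\varphi_{11}\circ s_\pm\,dp\,dh\le C\sqrt g .
\end{equation}

Let $S(h)=\sum_\pm\int_Jv(p)\,\varphi_1(s_\pm(p,h))\,dp$. Then $S(h)\le\frac w2\sum_\pm\int_J\varphi_{11}(s_\pm(p,h))\,dp$. Also $|S(2)-S(h)|\le C\sqrt g$ for $h\in H$, by \eqref{eq:r}. Averaging over $H$, and using \eqref{eq:lever} and $\beta_i\le w$, we get $S(2)\le C(w/\beta_i)\sqrt g$. Therefore
\[
\int\varphi\,d(\mu^{i,t}-\nu)\le\frac t8S(2)+\frac{t^2w}8-g\le C\,\frac{tw}{\beta_i}\sqrt g-g+\frac{t^2w}{8}\le C_0\frac{t^2w^2}{\beta_i^2}.\qedhere
\]
\end{proof}

\subsection{The penalty of a plan of small cost}

\begin{lemma}\label{lem:lower}
Every triple $(X,Y,V)$ for $(\mu^{i,t},\nu)$ satisfies
\[
\tfrac12\E|V-Y|^2\ge\tfrac1{32}tw^2-\tfrac12\beta_i^2w^2\,\E c(X,Y).
\]
\end{lemma}

\begin{proof}
Let $\chi$ be a convex $C^1$ function on $\R$ with $\chi'=0$ to the left of $J$, $\chi''=\frac12$ on $J$, and $\chi'=\frac w2$ to the right of $J$. Put
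\[
u(x)=x_1-\beta_i|x_2|,\qquad\psi(x)=\chi(u(x))+\tfrac w2\beta_i|x_2| .
\]
The function $\psi$ is affine on each segment $s_\pm(p,[1,3])$. Indeed, $u=p$ on it if $p\in J$. Otherwise $u$ stays on one side of $J$, because $p\mapsto p+h\beta(p)$ is increasing. Also, $\psi$ is affine on each of the sets $\{x_1\le1,\ \pm x_2\ge0\}$. Using $\gamma^+$ we get $\int\psi\,d(\mu-\nu)=0$. By the convexity of $\chi$,
\begin{equation}\label{eq:gain}
\int\psi\,d(\mu^{i,t}-\nu)\ge\frac t4\int_Jv\chi'\,dp=\frac{tw^2}{32}.
\end{equation}

On the supports of $\mu^{i,t}$ and $\nu$ we have $\sigma=\pm1$ and $\sigma(x)x_2=|x_2|$. There, define
\[
P(x)=\Big(\chi'(u(x)),\ \sigma(x)\beta_i\big(\tfrac w2-\chi'(u(x))\big)\Big),\qquad B(x,y)=\psi(y)-\psi(x)-\pairing{P(x),y-x}.
\]
Write $A=\chi'(u(x))-\chi'(u(y))$. A direct computation and \eqref{eq:coco} give
\[
B(x,y)=B_\chi(u(x),u(y))+\beta_i\big(\tfrac w2-\chi'(u(x))\big)\big(|y_2|-\sigma(x)y_2\big)\ge A^2 .
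\]
If $\sigma(x)=\sigma(y)$, then $|P(x)-P(y)|^2=(1+\beta_i^2)A^2$. Otherwise $|P(x)-P(y)|^2\le A^2+\beta_i^2w^2$. In both cases
\[
\tfrac12|P(x)-P(y)|^2-B(x,y)\le\tfrac12\beta_i^2w^2c(x,y).
\]
The two martingale conditions give $\E\pairing{P(X),X-Y}=\E\pairing{P(X)-P(Y),V-Y}$. Hence
\begin{align*}
\int\psi\,d(\mu^{i,t}-\nu)&=\E\pairing{P(X)-P(Y),V-Y}-\E B(X,Y)\\
&\le\tfrac12\E|V-Y|^2+\tfrac12\beta_i^2w^2\,\E c(X,Y).
\end{align*}
Together with \eqref{eq:gain}, this proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}, (iii)$\Rightarrow$(i)]
Suppose that (i) fails. Then there are $\kappa>0$ and a subsequence along which $z_n\ge\kappa\eps_n$ and $\delta_n/\eps_n\to+\infty$. Let $\lambda=1/(128C_0)$. Choose $n_1<n_2<\dots$ in this subsequence so that
\[
t_i:=\kappa\eps_{n_i}/w_i^2\le\delta_{n_i},\qquad\beta_i:=\sqrt{t_i/\lambda}\le w_i/6 .
\]
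Then $t_i\le w_i$, and the numbers $\beta_i$ determine $\mu$ and $\nu$. Put $\mu_0=\mu$, $\mu_0^{n_i}=\mu^{i,t_i}$, $\mu_0^n=\mu$ for the other $n$, and $\mu_1^n=\mu_1=\nu$. The bounds \eqref{eq:bounds} hold by \eqref{eq:size}.

Take $(\gamma,q)\in\Gamma Q(\bmu^{n_i})$ of finite excess, and let $m=\int c\,d\gamma$. By \eqref{eq:D} and the two lemmas,
\[
\tfrac12\mathcal E_{\bmu^{n_i}}(\gamma,q)=\tfrac12\E|V-Y|^2-\DD(\mu^{i,t_i}-\nu)\ge t_iw_i^2\Big(\frac1{32}-\frac m{2\lambda}-\frac1{128}\Big).
\]
If $m\le\lambda/64$, the right side is at least $\kappa\eps_{n_i}/64$. Thus
\[
\min F_{n_i}\ge\tfrac1{64}\min\{\lambda,\kappa\}>0=\min\MOT\qquad\text{for all }i,
\]
and (iii) fails.

For $d>2$, embed the plane in $\Rd$ and project $V$ onto it. For $N>1$, take $\mu_k^n=\mu_k=\nu$ for all $k\ge1$ and let the cost depend on the first step only. The additional terms of the excess are non-negative, so the same bound holds.
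\end{proof}

\section{Convergence without a rate}\label{sec:free}

\subsection{Stability of martingale plans at regular pairs}

We allow an extra variable $L$, with values in a Euclidean space, which will record the past.

\begin{proposition}\label{prop:stable}
Let $(\mu,\nu)$ be a regular pair with finite first moments. Let $X\sim\mu$ and $Y\sim\nu$ satisfy $\E[Y|L,X]=X$. Suppose that $(L_n,X_n)\to(L,X)$ in law, and that $\mu_n:=\mathrm{law}(X_n)\preceq_c\nu_n$, where $\nu_n\rightharpoonup\nu$ and all first moments are finite. Then, on a suitable probability space, there are $Y_n^*\sim\nu_n$ such that
\[
\E[Y_n^*|L_n,X_n]=X_n,\qquad(L_n,X_n,Y_n^*)\to(L,X,Y)\ \text{in law}.
\]
\end{proposition}

\begin{proof}
Fix $\eta\in(0,1)$. It suffices to show that every subsequence has a further subsequence along which the approximation is possible up to an event of probability $2\eta+o(1)$. Note that $\mu(I)=1$ by (B), so the barycentre $b$ lies in $I$.

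\emph{Step 1: splitting the mass.} By Strassen's theorem \cite{Str65}, choose martingale plans $\tilde\gamma_n$ from $\mu_n$ to $\nu_n$. We may assume that they converge weakly to a plan $\tilde\gamma$ from $\mu$ to $\nu$. By gluing, we realize the following on one probability space.
\begin{itemize}
\item The convergence $(L_n,X_n)\to(L,X)$ holds in probability. These variables generate a $\sigma$-field $\FF$ with $\E[Y|\FF]=X$.
\item There are $(\tilde X_n,Y_n)\sim\tilde\gamma_n$ converging in probability to $(\tilde X,Y)\sim\tilde\gamma$.
\item There is an independent variable $\xi\in\{0,1\}$ with $\Prob(\xi=0)=\eta$.
\end{itemize}
Choose a compact set $K_1\subset I$ and $R>0$ such that
\[
A=\{\xi=1,\ X\in K_1,\ \tilde X\in\inte K_1,\ Y\in K_1\cup\partial I,\ |Y|\le R\}
\]
has probability at least $1-2\eta$. Choose $r_n\to0$ such that
\[
A_n=A\cap\{\tilde X_n\in K_1,\ |X_n-X|+|Y_n-Y|\le r_n\}
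\]
satisfies $\Prob(A\setminus A_n)\to0$. Define
\[
\hat X_n=\frac{X_n-\E[Y_n\one_{A_n}|\FF]}{\Prob(A_n^c|\FF)},\qquad
\hat X=\frac{X-\E[Y\one_A|\FF]}{\Prob(A^c|\FF)}=\frac{\E[Y\one_{A^c}|\FF]}{\Prob(A^c|\FF)} .
\]
The denominators are at least $\eta$, and $\hat X_n\to\hat X$ in probability.

Where $\Prob(A_n|\FF)=0$ we have $\hat X_n=X_n$. Elsewhere $X\in K_1$, $|X_n-X|\le r_n$, and $\hat X_n$ is within $2r_n/\eta$ of the point $\E[Y\one_{A_n^c}|\FF]/\Prob(A_n^c|\FF)$. This point has norm at most $(|X|+R)/\eta$. Since $\{\xi=0\}\subset A_n^c$, it is a convex combination of $X$, with weight at least $\eta$, and a point of $\overline I$. So it lies in a fixed compact subset of $I$. The same reasoning applies to $\hat X$.

Hence there is a compact set $K_2\subset I$, whose interior contains $K\cup K_1\cup\{b\}$, with the following properties for large $n$.
\begin{itemize}
\item If $X_n\in K_2$, then $\hat X_n\in K_2$. Otherwise $\hat X_n=X_n$ and $\Prob(A_n|\FF)=0$.
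\item If $X\in K_1$, then $\hat X\in\inte K_2$. Otherwise $\hat X=X$.
\end{itemize}

\emph{Step 2: the remainders are in convex order.} The laws of $\hat X_n$ and $Y_n$ restricted to $A_n^c$ have equal mass and barycentre. We claim that they are in convex order for large $n$. If not, along a subsequence there are Lipschitz convex functions $\varphi_n$ with
\begin{equation}\label{eq:violation}
\E[\varphi_n(Y_n);A_n^c]<\E[\varphi_n(\hat X_n);A_n^c].
\end{equation}
After subtracting affine functions, $\varphi_n\ge0=\varphi_n(b)$. For $t\ge\max_{K_2}\varphi_n$, the convex function $g=(\varphi_n-t)_+$ vanishes on $K_2$. Since $\tilde\gamma_n$ is a martingale plan,
\[
\E[g(Y_n);A_n^c]\ge\E[g(Y_n);\tilde X_n\notin K_1]\ge\E[g(\tilde X_n);\tilde X_n\notin K_1]=\int g\,d\mu_n=\E[g(\hat X_n);A_n^c].
\]
Subtracting this from \eqref{eq:violation} gives
\begin{equation}\label{eq:trunc}
\E[\varphi_n(Y_n)\wedge t;A_n^c]<\E[\varphi_n(\hat X_n)\wedge t;A_n^c].
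\end{equation}
This is impossible for $t=0$, so we may normalize $\max_{K_2}\varphi_n=1$.

Along a subsequence, $\varphi_n$ epi-converges to a lower semi-continuous convex function $\varphi\ge0$, with $\varphi(b)=0$ and $\varphi\le1$ on $K_2$. Thus $\liminf\varphi_n(y_n)\ge\varphi(y)$ whenever $y_n\to y$. Moreover, $\varphi_n\to\varphi$ uniformly on compact sets that avoid $\partial\dom\varphi$; see \cite[Theorems 7.6 and 7.17]{RW}. This boundary is Lebesgue-null and misses $\inte K_2\supset K$. By (B), $\hat X$ avoids it almost surely. Passing to the limit in \eqref{eq:trunc}, we get
\begin{equation}\label{eq:limit}
\E[\varphi(Y)\wedge t;A^c]\le\E[\varphi(\hat X)\wedge t;A^c]\qquad(t\ge1).
\end{equation}
The event $A^c$ contains $\{Y\in I\setminus K_2\}$ and $\{\xi=0\}$. So \eqref{eq:limit} and (B) give
\[
\int_{I\setminus K_2}\varphi\wedge t\,d\nu+\eta\int_{\partial I}\varphi\wedge t\,d\nu\le1+\int_{I\setminus K_2}\varphi\wedge t\,d\mu\le1+\theta\int_{I\setminus K_2}\varphi\wedge t\,d\nu .
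\]
Since $\theta<1$, the function $\varphi$ is $\nu$-integrable. It is therefore finite on $I$, the convergence is uniform on $K_2$, and $\max_{K_2}\varphi=1$.

Now let $t\to\infty$ in \eqref{eq:limit}. We have $\Prob(A^c|\FF)\hat X=\eta X+\E[Y\one_{A^c\cap\{\xi=1\}}|\FF]$, so Jensen's inequality yields
\[
\E[\varphi(Y);A^c]\le\E[\varphi(\hat X);A^c]\le\eta\int\varphi\,d\mu+\E[\varphi(Y);A^c]-\eta\int\varphi\,d\nu .
\]
By (A), $\varphi$ is affine on $I$. It is non-negative and vanishes at $b\in I$, so it vanishes on $I$. This contradicts $\max_{K_2}\varphi=1$ and proves the claim.

\emph{Step 3: conclusion.} Put $Y_n^*=Y_n$ on $A_n$. On $A_n^c$, draw $Y_n^*$ given $\hat X_n$ from a martingale kernel between the two remainders, which exists by Step 2 and Strassen's theorem. Then $Y_n^*\sim\nu_n$. By the definition of $\hat X_n$, we have $\E[Y_n^*|\FF]=X_n$. Finally, $|Y_n^*-Y|\le r_n$ on $A_n$, and $\Prob(A_n^c)\le2\eta+o(1)$.
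\end{proof}

\subsection{Recovery sequences of zero excess}

On the line, the conclusion of Proposition \ref{prop:stable} holds for every ordered pair $(\mu,\nu)$, provided that $\mathrm{law}(L_n,X_n)$ and $\nu_n$ converge in $W_1$. This is \cite[Theorem 2.1]{JP}.

\begin{proof}[Proof of Theorem \ref{thm:free}]
A pair of zero excess corresponds to a martingale $X$ with $V_k=X_k$. We construct \eqref{eq:recovery} by induction on $k$, starting from any $X_0^n\sim\mu_0^n$. Suppose that $(X_0^n,\dots,X^n_{k-1})$ converges in law to $(X_0,\dots,X_{k-1})$. The convergence then also holds in $W_2$.

Take an optimal triple $(X',Y',V')$ for $(\mu_{k-1}^n,\mu_k^n)$, and let $\rho_n$ be the law of $V'$. Then $\rho_n\succeq_c\mu_{k-1}^n$, and
\[
\E|V'-Y'|^2=\CC(\mu_{k-1}^n,\mu_k^n)-m_2(\mu_k^n)\to\CC(\mu_{k-1},\mu_k)-m_2(\mu_k)=0 .
\]
So $\rho_n\to\mu_k$ in $W_2$. Apply Proposition \ref{prop:stable}, or \cite{JP} if $d=1$, with $L_n=(X_0^n,\dots,X_{k-2}^n)$. It provides $V_k^n\sim\rho_n$ such that $\E[V_k^n|X_0^n,\dots,X_{k-1}^n]=X_{k-1}^n$ and $(X_0^n,\dots,X^n_{k-1},V_k^n)\to(X_0,\dots,X_k)$ in law.

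Draw $X_k^n$ from the conditional law of $Y'$ given $V'=V_k^n$. Then $\E[V_k^n|X_k^n]=X_k^n$ and $\E|V_k^n-X_k^n|^2\to0$. Moreover, $\E|V_k^n|^2=\CC(\mu_{k-1}^n,\mu_k^n)$. The resulting systems have zero excess, so \eqref{eq:recovery} holds for any $\eps_n$.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples have $d=2$ and $N=1$.

\subsection{The exact threshold for the Br\"uckerhoff--Juillet data}

\begin{example}
We take the data of \cite{BJ22} and \cite[Example 7.4]{B25}. Let $\mu$ be uniform on $x_1=(-\frac12,0)$ and $x_2=(\frac12,0)$. Let $\nu$ be uniform on $y_j=(j-\frac52,0)$, $j=1,\dots,4$. Let $\nu_n\succeq_c\mu$ be uniform on the four points $x_i\pm(\cos\theta_n,\sin\theta_n)$, where $\theta_n=\pi/(2n)$.

For $c(x,y)=|x-y|$, the problem $\MOT$ has value $\frac23$ and a unique solution $\gamma$. It sends $x_1$ to $y_1,y_2,y_4$ with conditional probabilities $\frac13,\frac12,\frac16$, and it treats $x_2$ symmetrically. Testing with the product of the two coordinates shows that $Z_2(\nu,\nu_n)$ is of order $1/n$. So \eqref{eq:old} requires $n\eps_n\to\infty$. We claim that
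\[
\min\BM\to\tfrac23\qquad\Longleftrightarrow\qquad n^2\eps_n\to\infty .
\]

Let $\varphi\in\mathcal S$ and $g=\int\varphi\,d(\nu-\mu)=\int B_\varphi\,d\gamma$. The bipartite graph of the pairs charged by $\gamma$ is connected. By \eqref{eq:coco}, $\nabla\varphi$ therefore oscillates by at most $C\sqrt g$ on $\spt\nu$. The measures $\nu$ and $\nu_n$ have the same barycentre, and $W_2(\nu,\nu_n)\le\theta_n$. So convexity gives $\int\varphi\,d(\nu-\nu_n)\le C\theta_n\sqrt g$. By \eqref{eq:D} and $\DD(f_1)=0$,
\[
\Delta_\eta(f_1,h_1^n)\le2\DD(\eta f_1+h_1^n)\le2\sup_{g\ge0}\big(C\theta_n\sqrt g-\eta g\big)=O(\theta_n^2/\eta).
\]
Hence $n^2\eps_n\to\infty$ implies \eqref{eq:star}.

Conversely, suppose that the minimal values tend to $\frac23$. By Lemma \ref{lem:compact}, the optimal plans converge to $\gamma$ and their excess is $o(\eps_n)$. The second coordinate of $\E[Y|X=x_1]$ is then $-(\frac23+o(1))\sin\theta_n$, while that of $\E[V|X=x_1]$ is zero. So the excess $\E|V-Y|^2$ is at least $(\frac29+o(1))\theta_n^2$. This forces $n^2\eps_n\to\infty$.
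\end{example}

\subsection{Irreducibility alone is not enough}

The next example uses a non-integrable convex function whose Jensen gap depends on the martingale plan. Related phenomena appear in \cite{BHaP,Wang}.

\begin{example}\label{ex:irr}
We construct a pair with $I=\R^2$ that satisfies (A), and at which both $\MOT$ and the scheme without a rate condition are unstable.

\emph{A rigid chain of cells.} For $k\in\mathbb Z$ put $\ell_k(x)=2^k(x_1-k+(-1)^kx_2)$. Let $\Phi=\sup_k\ell_k$, a finite convex function of at most exponential growth, and let $R_k=\{\Phi=\ell_k\}$. The isometry $\Theta(x)=(x_1+1,-x_2)$ satisfies $\ell_{k+1}\circ\Theta=2\ell_k$, so $R_k=\Theta^kR_0$.

Only $\ell_0,\ell_1$ are active at $(2,0)$, and only $\ell_0,\ell_2$ are active at $(\frac53,1)$. So we can choose two-point sets $E\subset R_0\cap R_1$ and $E'\subset R_0\cap R_2$. Put
\[
S_k=\Theta^k\big(E\cup\Theta^{-1}E\cup E'\cup\Theta^{-2}E'\big)\subset R_k .
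\]
Let $\varrho_k$ be the uniform measure on $S_k$, and let $o_k\in\inte R_k$ be its barycentre. Define
\[
\mu^0=\sum_{k\ge0}2^{-k-1}\delta_{o_k},\qquad\nu^0=\sum_{k\ge0}2^{-k-1}\varrho_k .
\]

Let $\psi$ be Lipschitz and convex. Put $g_k=\int\psi\,d\varrho_k-\psi(o_k)$ and $G=\int\psi\,d(\nu^0-\mu^0)=\sum_k2^{-k-1}g_k$. Let $a_k$ be a supporting affine function of $\psi$ at $o_k$. Then $0\le\psi-a_k\le8g_k$ on $S_k$.

The vectors $d_k=\nabla\ell_{k+1}-\nabla\ell_k=2^k(1,-3(-1)^k)$ and $d_k+d_{k+1}$ are normal to the lines through $\Theta^kE\subset S_k\cap S_{k+1}$ and $\Theta^kE'\subset S_k\cap S_{k+2}$, respectively. Orthogonal projection onto them gives numbers $\alpha_k,\alpha_k'$ such that, uniformly in $k$ and $\psi$,
\begin{align*}
\nabla a_{k+1}-\nabla a_k&=\alpha_kd_k+O(g_k+g_{k+1}),\\
\nabla a_{k+2}-\nabla a_k&=\alpha_k'(d_k+d_{k+1})+O(g_k+g_{k+2}).
\end{align*}
Since $d_k$ and $d_{k+1}$ meet at a fixed non-zero angle, $|\alpha_{k+1}-\alpha_k|\le C2^{-k}(g_k+g_{k+1}+g_{k+2})$. Also $\alpha_k\to0$, because $\psi$ is Lipschitz. Summing over $k$ gives $|\alpha_0|\le CG$. It follows that $0\le\psi-a_0\le CG$ on $S_0\cup S_1$, and hence on its convex hull.

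Let $\varrho=\frac12(\delta_{o_0}+\delta_{o_1})$, with barycentre $o$. We have shown that $\lambda(\int\psi\,d\varrho-\psi(o))\le G$ for some $\lambda>0$ independent of $\psi$. In other words,
\begin{equation}\label{eq:order}
\mu^0+\lambda\varrho\preceq_c\nu^0+\lambda\delta_o .
\end{equation}

\emph{The marginals.} Let $\mathcal N$ be the standard Gaussian measure. Put $\kappa=\int\Phi\,d\varrho-\Phi(o)>0$ and $\kappa'=\int\Phi\,d\mathcal N-\Phi(0)$. Choose $\lambda'>0$ with $\lambda'\kappa'<\lambda\kappa$. Up to a common normalization, which we suppress, set
\[
\mu=\mu^0+\lambda\varrho+\lambda\delta_o+\lambda'\delta_0,\qquad\nu=\nu^0+\lambda\varrho+\lambda\delta_o+\lambda'\mathcal N .
\]
The last terms ensure (A). By \eqref{eq:order} and Strassen's theorem, there is a martingale plan $\gamma\ge\lambda\,\delta_o\otimes\varrho$ from $\mu$ to $\nu$.

Define $\mu_n\preceq_c\nu_n$ by collapsing the terms $k>n$ of $\mu^0$ and $\nu^0$ to a single atom at their common barycentre. These measures converge to $\mu,\nu$ in $W_2$. They integrate $\Phi$, and $\int\Phi\,d(\nu_n-\mu_n)=\lambda'\kappa'$, because $\Phi$ is affine on each $R_k$.

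The atoms of $\mu$ and of all the $\mu_n$ form a closed discrete set $\Sigma$. Choosing a subgradient of $\Phi$ at each of them defines a continuous function $B_\Phi\ge0$ on $\Sigma\times\R^2$. Let $c$ be a bounded continuous extension of $-\min\{B_\Phi,M\}$, where $M\ge B_\Phi(o,o_0)+B_\Phi(o,o_1)$.

The value of $\MOT$ is at least $-\lambda'\kappa'$ for every pair $(\mu_n,\nu_n)$. For $(\mu,\nu)$ it is at most $\int c\,d\gamma\le-\lambda\kappa$. So $\MOT$ is discontinuous at $(\mu,\nu)$. For fixed $n$, the penalized value tends to the value of $\MOT$ for $(\mu_n,\nu_n)$ as $\eps\to0$, by Theorem \ref{thm:compact} with constant marginals. Hence the scheme fails to converge if $\eps_n\to0$ fast enough.
\end{example}

\end{document}
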